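\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\detpi}{\operatorname{det}_\pi}
\DeclareMathOperator*{\LIM}{LIM}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\title{\bf An Elementary Proof of the Determinant Formula for\\
One-Dimensional Elliptic Boundary Value Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Lesch--Tolksdorf formula for the $\zeta$-regularized determinant
of an elliptic boundary value problem on an interval from linear differential
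equations and Hadamard's factorization theorem. The proof treats matrix
operators of every order, with separated or non-separated boundary conditions,
and evaluates the constant in the formula.
\end{abstract}

\tableofcontents

\section{Introduction}

For periodic and for separated boundary conditions, Burghelea, Friedlander and
Kappeler \cite{BFK1,BFK2} reduced the $\zeta$-regularized determinant of an
elliptic operator on an interval to the determinant of a finite matrix. Lesch
and Tolksdorf \cite[Theorems 3.2, 3.3]{LT} did so for every admissible problem
$L$ of order $n\ge2$. If $\cR(z)$ is the matrix obtained by applying the
boundary conditions to a normalized fundamental system of $L+z$, their result is
\[
 \detpi(L+z)=\cC\,\det\cR(z),\qquad
 \log\cC=-\LIM_{z\to\infty}\log\det\cR(z),
\]
where $\cC$ depends only on the boundary conditions and the two highest
coefficients of $L$. Their proof starts from Seeley's resolvent estimate and
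trace expansion \cite{Se1,Se2}. It then uses the Green kernel to establish a
variation formula, and deforms the lower order coefficients. Later treatments,
by contour integration \cite{KM,FGKS} or Fredholm determinants \cite{GK},
concern Sturm--Liouville operators with a scalar leading coefficient. For an
operator theoretic account see \cite[Sec.~5]{Sc}.

We prove the general theorem without Seeley's theory, trace class operators,
Green kernels or deformations. The point is that $\det\cR(z)$ can be expanded
directly as $z\to\infty$. At first sight this looks hard: exponentially large
entries of $\cR(z)$ cancel in the determinant, and individual solutions cannot
be told apart where the leading coefficient has crossing eigenvalues or Jordan
blocks. Both difficulties disappear on the exterior algebra of the space of
Cauchy data. There the determinant is a \emph{linear} function of the
propagator, and Agmon's condition produces a single \emph{algebraically simple,
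dominant} eigenvalue. One short lemma on such eigenvalues gives the whole
expansion (Proposition \ref{P}), and Hadamard's theorem turns the expansion into
the determinant formula. The same computation proves that $\detpi L$ exists,
covers operators of order one, and gives a closed formula for $\cC$, which was
left open in \cite{LT}.

The separate tools are classical. The use of entire functions for determinants
of this kind goes back to \cite{LS,DD}. Lemma \ref{Lzeros} is a standard fact
on characteristic determinants, cf.\ \cite{N}. Lemma \ref{Lzeta} is the
principle of Voros \cite{V} and Quine, Heydari and Song \cite{QHS}; see also
\cite{FPS}. Lemma \ref{Ldom} is an adiabatic theorem, obtained by the usual
block diagonalization \cite{W}. The passage to exterior powers is borrowed from
the compound matrix method and the theory of the Evans function \cite{AGJ,AB}.
Our contribution is to combine these into a proof of the theorem of \cite{LT}.
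All three lemmas are proved below.

Section 2 contains the notation and the lemmas. The theorems follow in
Section 3, where Theorems \ref{T1} and \ref{T2} carry the same numbers as in
\cite{LT}.

\section{Generalities}

\subsection{Boundary value problems on a line segment}

Let $I=[a,b]$, $n\ge1$, $N=nm$, and
\[
 l=\sum_{k=0}^n a_k(x)D^k=\sum_{k=0}^n\alpha_k(x)\frac{d^k}{dx^k},
 \qquad D=-i\frac d{dx},
\]
with $a_k\in C^\infty(I,M(m,\C))$ and $a_n(x)$ invertible. Write
$[f]=(f,f',\dots,f^{(n-1)})^t$. Given $R_a,R_b\in M(N,\C)$, let $L$ be the
operator in $L^2(I,\C^m)$ defined by $l$ on those $f\in H^n(I,\C^m)$ for which
\[
 \cB f:=R_a[f](a)+R_b[f](b)=0 .
\]
Let $\phi(x,z)$ be the fundamental matrix, so that $[f](x)=\phi(x,z)[f](a)$
whenever $(l+z)f=0$, and put
\[
 \cR(z)=R_a+R_b\,\phi(b,z),\qquad \Delta(z)=\det\cR(z).
\]

To study large $z$ we set $z=h^{-n}$ and
$W=\diag(1_m,h1_m,\dots,h^{n-1}1_m)$. In terms of
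$Y=W[f]=(Y_0,\dots,Y_{n-1})^t$, the equation $(l+z)f=0$ becomes
\[
 hY_k'=Y_{k+1}\quad(k<n-1),\qquad
 hY_{n-1}'=-\alpha_n^{-1}\Bigl(Y_0+\sum_{k<n}h^{n-k}\alpha_kY_k\Bigr).
\]
We abbreviate this to
\begin{equation}\label{sys}
 hY'=AY,\qquad A=A_0(x)+hA_1(x)+\dots+h^nA_n(x).
\end{equation}
Observe that \emph{$A_0$ and $A_1$ involve only $a_n$ and $a_{n-1}$}. The
matrix which takes $Y(a)$ to $Y(b)$ is $\psi=W\phi(b,z)W^{-1}$.

Let $d_j$ be the order of the $j$-th row of $\cB$. The matrices
\[
 S_a(h)=\diag(h^{d_j})R_aW^{-1},\qquad S_b(h)=\diag(h^{d_j})R_bW^{-1}
\]
are polynomials in $h$, and $S_a(0),S_b(0)$ form the principal part of $\cB$.
Taking determinants in $\diag(h^{d_j})\cR W^{-1}=S_a+S_b\psi$ we find
\begin{equation}\label{scal}
 \Delta(h^{-n})=h^{-d}\det(S_a+S_b\psi),\qquad d:=\sum_jd_j-\frac{N(n-1)}2 .
\end{equation}

The hypothesis of \cite{LT} is Agmon's condition \cite[Def.~2]{Se1} on the ray
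$\arg\lambda=\pi$. On an interval it has the following two parts.
\begin{itemize}
\item[(A1)] $\det(a_n(x)\xi^n+1)\ne0$ for $x\in I$, $\xi\in\R$. Equivalently,
$A_0(x)$ has no eigenvalue on the imaginary axis.
\end{itemize}
Then $\C^N=E_+(x)\oplus E_-(x)$, where $E_\pm(x)$ are the spectral subspaces of
$A_0(x)$ for the right and left half planes. They depend smoothly on $x$. We fix
a smooth invertible matrix $V=(V_+,V_-)$ on $I$ whose first $r$ columns $V_+$
span $E_+$ and whose other columns $V_-$ span $E_-$.
\begin{itemize}
\item[(A2)] $\det\bigl(S_b(0)V_+(b),\,S_a(0)V_-(a)\bigr)\neq0$.
\end{itemize}
Here $E_-(a)$ consists of the Cauchy data of those solutions of
$(a_n(a)D^n+1)f=0$ which decay at $+\infty$, and $E_+(b)$ of the Cauchy data of
those solutions of $(a_n(b)D^n+1)f=0$ which decay at $-\infty$. So (A2) is the
usual unique solvability of the frozen problem on half lines. The two end points
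are taken together because $\cB$ may couple them.

We call $L$ \emph{admissible} if (A1) and (A2) hold. The rows of $\cB$ may first
be recombined by an invertible constant matrix. This leaves $L$ unchanged and
multiplies $\Delta$ by a constant, which cancels from the product $\cC\Delta$.

\begin{lemma}\label{Lzeros}
$\Delta$ is an entire function of order at most $1/n$. If $\Delta\not\equiv0$,
its zeros are the negatives of the eigenvalues of $L$, counted with algebraic
multiplicity, and $L$ has no other spectrum.
\end{lemma}

\begin{proof}
The matrix $\phi(b,z)$ is entire in $z$. For $|h|\le1$, Gronwall's inequality
applied to \eqref{sys} gives $\|\psi\|\le e^{C/|h|}$, so the bound on the order
follows from \eqref{scal}. By variation of constants, $L+z$ is invertible if and
only if $\cR(z)$ is.

It suffices to compare multiplicities at $z=0$. Consider polynomials
$f=\sum_{j<k}f_jz^j$, $f_j\in H^n$, with
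\[
 (l+z)f\equiv0,\qquad \cB f\equiv0\pmod{z^k}.
\]
These conditions say $Lf_0=0$ and $Lf_j=-f_{j-1}$, so $f$ is parametrized by
$f_{k-1}\in\ker L^k$. On the other hand, the solutions of the first congruence
are parametrized by their initial values $c=[f](a)\in(\C[z]/z^k)^N$, and the
second then reads $\cR(z)c\equiv0$. If $\diag(z^{\mu_i})$ is the Smith normal
form of $\cR$ at $0$, we obtain $\dim\ker L^k=\sum_i\min(k,\mu_i)$. For large
$k$ this is $\sum_i\mu_i$, the order of $\Delta$ at $0$.
\end{proof}

\subsection{The $\zeta$-regularized determinant}

The angle $\pi$ is a \emph{principal angle} of $L$ if some sector around the
negative real axis is free of nonzero eigenvalues. As in \cite[Sec.~2.3]{LT}, we
then set
\[
 \zeta_L(s)=\sum_{\lambda\ne0}\lambda^{-s},\qquad|\arg\lambda|<\pi,
\]
the sum running over the eigenvalues with their algebraic multiplicities. We put
$\log\detpi L=-\zeta_L'(0)$ if $L$ is invertible, and $\detpi L=0$ otherwise.
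Convergence of the series and its continuation to $s=0$ will come out of the
proof. The symbol $\LIM$ denotes the constant term of an asymptotic expansion.

\begin{lemma}\label{Lzeta}
Let $F$ be entire of order at most $1$, with $F(0)\ne0$ and zeros $-\lambda_j$,
where $|\arg\lambda_j|\le\pi-\epsilon$ for some $\epsilon>0$. Suppose that a
continuous logarithm of $F$ on $[0,\infty)$ satisfies
\[
 \log F(t)=\beta t^\rho+\gamma\log t+\delta+O(t^{-\rho}),\qquad t\to\infty,
\]
with $0<\rho\le1$. Then $\zeta(s)=\sum_j\lambda_j^{-s}$ converges for $\Re s>1$,
extends meromorphically to $\Re s>-\rho$, and is regular at $0$ with
\[
 \zeta(0)=\gamma,\qquad-\zeta'(0)=\log F(0)-\delta .
\]
\end{lemma}

\begin{proof}
We may assume $\log F(0)=0$. Hadamard's theorem \cite[Lecture 4]{Le} states that
$\sum|\lambda_j|^{-p}<\infty$ for all $p>1$ and that
$F(t)=e^{\kappa t}\prod(1+t/\lambda_j)e^{-t/\lambda_j}$ for some $\kappa\in\C$.
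Thus
\[
 \log F(t)-\kappa t=\sum_j\bigl(\log(1+t/\lambda_j)-t/\lambda_j\bigr),
 \qquad t\ge0 .
\]
Let $1<\Re s<2$. An integration by parts and Euler's beta integral give
\[
 \int_0^\infty t^{-s-1}\bigl(\log(1+t/\lambda)-t/\lambda\bigr)\,dt
 =\frac{\pi\,\lambda^{-s}}{s\sin\pi s},
\]
first for $\lambda>0$ and then, by analyticity, for $|\arg\lambda|<\pi$. The
terms of the series are uniformly $O(\min(|t/\lambda_j|,|t/\lambda_j|^2))$, so
we may integrate term by term. Splitting the integral at $t=1$ we get
\begin{align*}
 \zeta(s)&=\frac{s\sin\pi s}{\pi}\int_0^\infty t^{-s-1}
   \bigl(\log F(t)-\kappa t\bigr)\,dt\\
 &=\frac{s\sin\pi s}{\pi}\Bigl(\frac{\gamma}{s^2}+\frac{\delta}{s}
   +\frac{\beta}{s-\rho}-\frac{\kappa}{s-1}+\chi(s)\Bigr),
\end{align*}
where $\chi$ is holomorphic for $-\rho<\Re s<2$. The prefactor is $s^2+O(s^4)$,
hence $\zeta(s)=\gamma+\delta s+O(s^2)$.
\end{proof}

\subsection{Systems with a dominant eigenvalue}

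\begin{lemma}\label{Ldom}
Let $G=G_0(x)+hG_1(x)+\dots$ be a polynomial in $h$ whose coefficients are smooth
square matrices on $I$. Suppose that $G_0(x)$ has an algebraically simple
eigenvalue $\sigma(x)$ whose real part exceeds that of all other eigenvalues.
Let $u(x)$ and $w(x)$ be smooth column and row eigenvectors for $\sigma(x)$ with
$wu=1$. If $hU'=GU$ and $U(a)=1$, then, as $h\to0$ in some sector
$|\arg h|\le\epsilon$,
\[
 e^{-h^{-1}\int_a^b\sigma}\,U(b)\sim\sum_{k\ge0}h^kU_k,\qquad
 U_0=\exp\Bigl(\int_a^bw(G_1u-u')\,dx\Bigr)\,u(b)\,w(a).
\]
\end{lemma}

\begin{proof}
Replacing $G$ by $G-\sigma$, we assume $\sigma=0$. A substitution
$U(x)=T(x)\tilde U(x)T(a)^{-1}$ preserves the initial condition and replaces $G$
by $T^{-1}GT-hT^{-1}T'$.

On the invariant subspace $\ker w(x)$ all eigenvalues of $G_0(x)$ have negative
real part. Hence $\|v\|_x^2=\int_0^\infty|e^{tG_0(x)}v|^2dt$ defines a smooth
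Hermitian metric there, and $2\Re\langle G_0v,v\rangle_x=-|v|^2$. For the first
substitution, let the columns of $T$ be $u$ followed by a smooth orthonormal
frame of $\ker w$. Afterwards $G_0=\diag(0,M)$ with $M+M^*<0$, and the upper left
entry of the new $G_1$ is the integrand in the formula for $U_0$.

Next, a substitution with $T=1+h^kX(x)$, $k\ge1$, changes $G$ by
$h^k[G_0,X]+O(h^{k+1})$. Since $M$ is invertible, $[G_0,X]$ can be made equal to
any block off-diagonal matrix. Removing the off-diagonal terms of orders
$k=1,\dots,K$ in turn, we reach
\[
 G=\diag\bigl(h\,g(x,h),\,M+O(h)\bigr)+O(h^{K+1}).
\]
All these matrices are smooth in $x$ and holomorphic in $h$ near $0$, and
$g(x,0)$ is still the integrand in $U_0$.

Choose $\epsilon>0$, independently of $K$, such that the Hermitian part of $M/h$
is at most $-c/|h|$ for $|\arg h|\le\epsilon$, with $c>0$. For small $h$ in this
sector, the Hermitian parts of $G/h$ and of its block diagonal part are bounded
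above. So both systems have uniformly bounded forward propagators, and by
Duhamel's formula these differ by $O(h^K)$. The lower block of the diagonal
system contributes only $O(e^{-c(b-a)/|h|})$ at $x=b$. If $T(x,h)$ is the product
of all our substitutions, the original $U$ therefore satisfies
\[
 U(b)=\exp\Bigl(\int_a^bg(x,h)\,dx\Bigr)\,T(b,h)\diag(1,0)\,T(a,h)^{-1}+O(h^K).
\]
The first term is holomorphic near $h=0$, with value $U_0$ at $0$, and $K$ is
arbitrary.
\end{proof}

\section{Main results}

Everything will follow from the next proposition, in which $n\ge1$ is arbitrary.

\begin{prop}\label{P}
Assume {\rm(A1)}. Let $\sigma(x)$ be the sum of the eigenvalues of $A_0(x)$ in the
right half plane, with multiplicities, and $b_0=\int_a^b\sigma\,dx$. As $h\to0$
in some sector $|\arg h|\le\epsilon$,
\begin{equation}\label{asy}
 h^{d}e^{-b_0/h}\,\Delta(h^{-n})\sim c_0+c_1h+c_2h^2+\cdots,
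\end{equation}
where
\begin{equation}\label{c0}
 c_0=\frac{\det\bigl(S_b(0)V_+(b),\,S_a(0)V_-(a)\bigr)}{\det V(a)}\,
 \exp\int_a^b\sum_{j=1}^r\bigl(V^{-1}(A_1V-V')\bigr)_{jj}\,dx .
\end{equation}
In particular, $c_0\neq0$ if and only if {\rm(A2)} holds.
\end{prop}

\begin{proof}
A matrix $X\in M(N,\C)$ acts on the full exterior algebra $\Lambda\C^N$ in two
ways: as an algebra homomorphism $\Lambda X$ and as a derivation $\hat X$. By
\eqref{sys} and the Leibniz rule, $\Lambda\psi=U(b)$, where
\[
 hU'=\hat AU,\qquad U(a)=1.
\]
Triangularizing $A_0$ shows that the eigenvalues of $\hat A_0$ are the $2^N$ sums
over subsets of the list of eigenvalues of $A_0$. No entry of the list has real
part zero. Hence exactly one subset maximizes the real part of the sum, namely
that of all entries in the right half plane. So $\sigma$ is a simple dominant
eigenvalue of $\hat A_0$, and Lemma \ref{Ldom} applies to $G=\hat A$.

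Let $v_1,\dots,v_N$ be the columns of $V$, and let $v_J$, $J\subset\{1,\dots,N\}$,
be their ordered wedge products. As $V^{-1}A_0V$ is block diagonal, we can take
$u=v_1\wedge\dots\wedge v_r$, and for $w$ the coefficient of $u$ with respect to
the basis $(v_J)$. The Leibniz rule identifies $w(\hat A_1u-u')$ with the
integrand in \eqref{c0}.

Finally, identify $\Lambda^N\C^N$ with $\C$ and expand by multilinearity:
\begin{align*}
 \det(S_a+S_b\psi)\,\det V(a)
 &=\bigwedge_{j=1}^N\bigl(S_b\psi\,v_j(a)+S_av_j(a)\bigr)\\
 &=\sum_J\pm\,(\Lambda S_b)\,U(b)\,v_J(a)\wedge(\Lambda S_a)\,v_{J^c}(a).
\end{align*}
The last expression is linear in $U(b)$, with coefficients polynomial in $h$.
Inserting the expansion of $U(b)$ and using \eqref{scal} gives \eqref{asy}. The
leading matrix $U_0$ annihilates every $v_J(a)$ except the one with
$J=\{1,\dots,r\}$. That term has the sign $+$, and $U_0$ sends $u(a)$ to $u(b)$
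times the exponential in \eqref{c0}. This proves \eqref{c0}.
\end{proof}

\subsection{Operators of order $\ge2$}

\begin{theorem}\label{T1}
Let $L$ be admissible of order $n\ge2$, with principal angle $\pi$. As
$z\to\infty$ in a conic neighborhood of $\R_+$,
\begin{equation}\label{exp}
 \log\det\cR(z)\sim\sum_{k\ge0,\ k\ne1}b_kz^{\frac{1-k}n}+b_1+\frac dn\log z .
\end{equation}
Here $d/n=\zeta_L(0)$ if $L$ is invertible; in general the algebraic multiplicity
of the eigenvalue $0$ has to be added to $\zeta_L(0)$. If $L+z$ has no negative
eigenvalue, then $\detpi(L+z)=e^{-b_1}\det\cR(z)$. If it is also invertible,
then
\begin{equation}\label{main}
 \log\detpi(L+z)=\log\det\cR(z)-\LIM_{t\to\infty}\log\det\cR(t),
\end{equation}
where the logarithm is continued from infinity along $z+[0,\infty)$.
\end{theorem}

\begin{proof}
Since $c_0\ne0$, we may take logarithms in \eqref{asy}. This gives \eqref{exp}
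with $e^{b_1}=c_0$. It also shows that $\Delta$ has only finitely many zeros in
a sector around $\R_+$.

Fix $z$ as in the statement. Let $\mu\ge0$ be the order of $\Delta$ at $z$, and
put $F(t)=t^{-\mu}\Delta(z+t)$. By Lemma \ref{Lzeros}, $F$ is entire of order at
most $1$, and its zeros are the negatives of the nonzero eigenvalues of $L+z$.
None of them lies on $[0,\infty)$ and only finitely many lie in a narrow sector
around this ray, so a still narrower sector contains none. For $n\ge2$ we have
$(z+t)^{1/n}=t^{1/n}+O(t^{-1/n})$, and \eqref{exp} yields
\[
 \log F(t)=b_0t^{1/n}+\Bigl(\frac dn-\mu\Bigr)\log t+b_1+O(t^{-1/n}).
\]
Now Lemma \ref{Lzeta} gives
\[
 \zeta_{L+z}(0)=\frac dn-\mu,\qquad-\zeta_{L+z}'(0)=\log F(0)-b_1 .
\]
The first identity, at $z=0$, is the assertion about $d/n$. For $\mu=0$ the
second is \eqref{main}. For $\mu>0$ both $\detpi(L+z)$ and $\det\cR(z)$ vanish.
\end{proof}

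\begin{theorem}\label{T2}
Under the same assumptions,
\[
 \detpi L=\cC\,\det\cR(0),\qquad
 \cC:=\exp\Bigl(-\LIM_{z\to\infty}\log\det\cR(z)\Bigr)=\frac1{c_0},
\]
with $c_0$ given by \eqref{c0}. The constant $\cC$ depends only on $a_n$,
$a_{n-1}$, $R_a$ and $R_b$.
\end{theorem}

\begin{proof}
Take $z=0$ in Theorem \ref{T1}. The right hand side of \eqref{c0} is built from
$A_0$, $A_1$, $R_a$ and $R_b$ alone.
\end{proof}

This completes the proof of the theorems of Lesch and Tolksdorf. We illustrate
\eqref{c0} with their second order example.

\medskip\noindent{\bf Example.}
Let $l=-d^2/dx^2+q(x)$, $R_b=1_{2m}$, and let $R_a$ have $m\times m$ blocks
$R_{ij}$. We can take $V=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
Then $\det V=(-2)^m$ and the exponential in \eqref{c0} equals $1$. If $R_{12}$ is
invertible, or if $R_{12}=0$, the numerator in \eqref{c0} is respectively
\[
 \det\begin{pmatrix}0&-R_{12}\\1&-R_{22}\end{pmatrix}=\det R_{12},\qquad
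 \det\begin{pmatrix}1&R_{11}\\1&-R_{22}\end{pmatrix}=(-1)^m\det(R_{11}+R_{22}).
\]
So $\cC=(-2)^m/\det R_{12}$ in the first case, and $\cC=2^m/\det(R_{11}+R_{22})$
in the second, provided the denominator is not zero. These are the values found
in \cite[Sec.~3.1]{LT}.

\medskip\noindent{\bf Remark.}
The discussion of this example in \cite{LT} also includes degenerate boundary
conditions, which violate (A2). Our proof of Theorem \ref{T1} still applies as
long as some $c_k$ is nonzero: for the first such $k$, replace $c_0$ by $c_k$ and
$d$ by $d-k$. The last assertion of Theorem \ref{T2}, however, needs (A2). Take
$m=2$, $R_{12}=0$ and
\[
 R_{11}=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
 R_{21}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 R_{22}=\begin{pmatrix}1&-1\\0&0\end{pmatrix},\quad
 q=\begin{pmatrix}0&0\\ \tau&0\end{pmatrix},
\]
with a constant $\tau\ne2$. The solutions are $e^{\pm(x-a)\Omega}$, where
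$\Omega=\sqrt z+q/(2\sqrt z)$. Up to an exponentially small error,
\[
 4z\,e^{-2(b-a)\sqrt z}\Delta(z)=\det(R_{21}-R_{22}\Omega-\Omega R_{11})
 =\frac\tau2-1-\frac{\tau^2}{4z}.
\]
Hence $\cC=8/(\tau-2)$ depends on $q$.

\subsection{Operators of order 1}

The first order case, treated separately in \cite[Sec.~3.2]{LT}, needs no new
argument.

\begin{theorem}\label{T3}
Let $L$ be admissible of order one, with principal angle $\pi$. Then
$\log\det\cR(z)\sim\sum_{k\ge0}b_kz^{1-k}$ in a conic neighborhood of $\R_+$,
with $e^{b_1}=c_0$. If $L+z$ has no negative eigenvalue, then
\[
 \detpi(L+z)=e^{-b_1-b_0z}\det\cR(z).
\]
\end{theorem}

\begin{proof}
Now $d=0$, and the expansion follows from \eqref{asy}. The proof of Theorem
\ref{T1} applies with one change: the constant term of $\log F(t)$ is
$b_1+b_0z$.
\end{proof}

\end{document}
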